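\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Separating Measures by Hyperplanes:\\ Above One Third and Below One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A red point and a blue point are drawn independently from two measures in general position in a $d$-dimensional normed space. How much of their expected distance can one hyperplane be guaranteed to cut? Correa, Griesbach, Harb, Hommelsheim, Jlibene, Livanos and Solan proved that the optimal fraction $\alpha$ lies between $1/3$ and $1/2$, equals $1/3$ on the line, and tends to $1/2$ as $d\to\infty$.

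We improve both bounds: $7/20\le\alpha<1/2$ for every $d\ge2$ and every norm. We also determine the rate of convergence. The deficit $1/2-\alpha$ is $\Theta(1/\sqrt d)$ for the worst norm, and the maximum norm attains this order. It is $\Theta(1/d)$ for the Euclidean distance and for $\ell_p$ with $1\le p\le2$. For these last norms we prove $\alpha\ge3/8$ when $d\ge3$, and $\alpha\ge1/2-(1+o(1))/(\pi d)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a norm $\|\cdot\|$ on $\R^d$, and let $X\sim\mu$ and $Y\sim\nu$ be an independent red point and blue point. The total length and the cut value of an affine hyperplane $H$ are
\[
L=\E\|X-Y\|,\qquad C(H)=\E\big[\|X-Y\|\,\1_{\{H\text{ strictly separates }X,Y\}}\big].
\]
Following Correa, Griesbach, Harb, Hommelsheim, Jlibene, Livanos and Solan~\cite{CGH}, we study the \emph{cut ratio}
\[
\alpha(\cP^d)=\inf_{(\mu,\nu)\in\cP^d}\ \sup_H\frac{C(H)}{L},
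\]
where $\cP^d$ is the family of pairs in general position (see Section~\ref{sec:prelim}). It is shown in \cite{CGH} that one obtains the same number from finite red and blue point sets in affine general position.

The main theorem of \cite{CGH} is that $\alpha(\cP^d)\ge1/3$ for every norm, with equality for $d=1$. It is complemented there by $\alpha(\cP^d)\le1/2$ and by lower bounds that tend to $1/2$. This leaves three questions. Can $1/3$ be improved for all norms once $d\ge2$? Does the ratio reach $1/2$ in some finite dimension? If not, how quickly does it approach $1/2$?

\subsection{Our contributions}

\paragraph{Dimension two and above.} The guarantee $1/3$ is optimal only on the line.

\begin{theorem}\label{thm:main}
For every $d\ge2$ and every norm on $\R^d$,
\[
\alpha(\cP^d)\ge\frac7{20}.
\]
\end{theorem}

For $d\ge3$ we compare two groups of hyperplanes. Three hyperplanes do well unless the red mass can be clustered cheaply around two centers, and in that event two others do well. In the plane we show that a poor ham-sandwich cut forces a good cut among the lines in the integral representation of the norm.

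\paragraph{Large dimensions.} For $\theta$ uniform on the unit sphere of $\R^n$, put
\[
\kappa_n=\E|\theta_1|=\frac{\Gamma(n/2)}{\sqrt\pi\,\Gamma((n+1)/2)}.
\]
This sequence decreases, and $\kappa_3=1/2$, $\kappa_n\le n^{-1/2}$ and $\kappa_n\sim\sqrt{2/(\pi n)}$. In the next two theorems, $c>0$ is an absolute constant.

\begin{theorem}\label{thm:general}
For every $d\ge2$ and every norm on $\R^d$,
\[
\frac1{2(1+\kappa_{d-1})}\le\alpha(\cP^d)\le\frac12-\frac c{d^2}.
\]
For the maximum norm, $\alpha(\cP^d)\le\frac12-\frac c{\sqrt d}$.
\end{theorem}

Thus $1/2$ is never attained, and the worst deficit over all norms is $\Theta(1/\sqrt d)$. The upper bounds come from layered configurations. Each layer is displaced slightly in directions that are new to it, with red and blue displaced differently. A hyperplane that uses these directions then tends to leave long red--blue pairs uncut.

\paragraph{Euclidean distance.} Here the deficit has a different order.

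\begin{theorem}\label{thm:euclid}
For every $d\ge2$ and the $\ell_p$ norm with $1\le p\le2$,
\[
\frac{1-\kappa_d^2}2\le\alpha(\cP^d)\le\frac12-\frac cd .
\]
In particular, $\alpha(\cP^d)\ge3/8$ for $d\ge3$.
\end{theorem}

Table~\ref{tab} compares these results with the previous bounds.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
\toprule
Norm & Quantity & Bound in \cite{CGH} & This paper\\
\midrule
Any & $\alpha$, $d\ge2$ & $\ge1/3$ & $\ge7/20$\\
Any & $\alpha$, $d\ge2$ & $\le1/2$ & $\le1/2-c/d^2$\\
Worst & $1/2-\alpha$ & $0$ to $\sqrt{2/(d-1)}$ & $c/\sqrt d$ to $(1+o(1))/\sqrt{2\pi d}$\\
Euclidean & $\alpha$, $d\ge3$ & $\ge8/(8+5\pi)\approx0.337$ & $\ge3/8$\\
Euclidean & $1/2-\alpha$ & $0$ to $1/(2(d-1))$ & $c/d$ to $(1+o(1))/(\pi d)$\\
\bottomrule
\end{tabular}
\caption{Previous and new bounds.}\label{tab}
\end{table}

\paragraph{What remains open.} We do not determine $\alpha(\cP^d)$ exactly for any $d\ge2$, and we do not claim that $7/20$ is optimal. In the Euclidean plane the value now lies between $7/20$ and the upper bound $5/11$ of \cite{CGH}. We also do not know whether the deficit is at least $c/d$ for every norm.

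\subsection{Related work}

The one-dimensional problem arose in the analysis of trading prophets by Correa, Cristi, D\"utting, Hajiaghayi, Olkowski and Schewior~\cite{CCD}, who proved that the ratio lies between $1/4$ and $1/3$. Applications to bilateral trade and decision trees are described in \cite{CGH}.

We use several ideas from \cite{CGH}: bisecting signed measures, coupling two samples of one color in opposite cells, writing a planar norm as an integral of cuts, and the four-atom example on the line. Lemma~\ref{lem:three} is a variant of Hadwiger's theorem on quartering two bodies by two planes~\cite{Had}, and its proof follows the familiar winding-number approach to that theorem. The constants $\kappa_n$ come from the version for odd maps, due to Akopyan and Karasev~\cite{AK}, of Gromov's waist theorem~\cite{Gro}. Neither Theorem~\ref{thm:main} nor the orders of magnitude depend on that result.

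\paragraph{Organization.} Section~\ref{sec:prelim} sets up notation and the topological tools. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds in Theorems~\ref{thm:main} and~\ref{thm:general}. Section~\ref{sec:euclid} proves Theorem~\ref{thm:euclid}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Measures and hyperplane cuts}

A pair $(\mu,\nu)$ of probability measures with finite first moments belongs to $\cP^d$ if the two sets of atoms are disjoint, their union is in affine general position, and the non-atomic parts vanish on hyperplanes. By the measure equivalence theorem \cite[Section~6]{CGH}, for every norm the infimum defining $\alpha(\cP^d)$ is unchanged if we keep only compactly supported, absolutely continuous pairs. \emph{In all lower-bound arguments, $\mu$ and $\nu$ are of this kind.}

We write $|\cdot|$ for Euclidean and Hilbert norms. Let $\Sph\cong S^d$ be the unit sphere in the space of affine functions on $\R^d$. For $h\in\Sph$ put $\sigma_h=\sgn h$ and
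\[
Q(h)=\E\big[\|X-Y\|\,\sigma_h(X)\sigma_h(Y)\big],\qquad Q_*=\min_{h\in\Sph}Q(h).
\]
If $H=\{h=0\}$, then $Q(h)=L-2C(H)$, while $Q(h)=L$ for constant $h$. Hence
\begin{equation}\label{eq:Q}
\sup_H\frac{C(H)}L=\frac12-\frac{Q_*}{2L}.
\end{equation}

Call the norm a \emph{Crofton norm} if there is a translation-invariant measure $\rho$ on hyperplanes such that
\[
\|x-y\|=\int S_K(x,y)\,d\rho(K),
\]
where $S_K(x,y)$ is the indicator that $K$ separates $x$ and $y$. Points of $K$ are assigned to one of its sides. Every subspace of $L_1$ has this property. This includes every planar norm and the $\ell_p$ norms with $1\le p\le2$; see \cite[Chapter~6]{Kol}.

\subsection{Signed measures and bisection}

We say that $h$ \emph{bisects} a finite signed measure $\lambda$ if $\int\sigma_h\,d\lambda=0$. For absolutely continuous $\lambda$, this integral is an odd continuous function of $h$. By the Borsuk--Ulam theorem~\cite{Mat}, any $d$ such measures are bisected by a common $h\in\Sph$. We abbreviate $\sigma_{h_i}$ to $\sigma_i$.

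\begin{lemma}\label{lem:three}
If $d\ge3$, there are $h_1,h_2,h_3\in\Sph$ such that
\[
\E_\nu\sigma_1=\E_\nu\sigma_2=\E_\nu\sigma_3=\E_\nu[\sigma_1\sigma_2\sigma_3]=0,
\qquad \E_\mu[\sigma_i\sigma_j]=0\quad(i\ne j).
\]
\end{lemma}
\begin{proof}
Choose $h_3$ bisecting $\nu$. On a great sphere $S^3\subseteq\Sph$ consider the odd map $\ell(h)=(\E_\nu\sigma_h,\E_\mu[\sigma_h\sigma_3])$. Approximate it uniformly, within $\eps$, by a smooth odd map $\tilde\ell$ that has $0$ as a regular value.

The zero set of $\tilde\ell$ is a finite union of circles, and one of them is invariant under $h\mapsto-h$. Otherwise the zero set would carry an odd continuous function with values $\pm1$. An odd extension of this function, together with $\tilde\ell$, would give an odd map $S^3\to\R^3$ without zeros. We therefore have a continuous path $h(t)$, $t\in\R$, with $h(t+1)=-h(t)$ and $|\ell(h(t))|\le\eps$.

On the strip $s\le t\le s+1$ define
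\[
\Psi(s,t)=\E_\mu[\sigma_{h(s)}\sigma_{h(t)}]+\mathrm i\,\E_\nu[\sigma_{h(s)}\sigma_{h(t)}\sigma_3].
\]
The map $T(s,t)=(t,s+1)$ preserves the strip, and $\Psi\circ T=-\Psi$. Suppose that $\Psi$ has no zero. Since $\operatorname{Re}\Psi=1$ on the diagonal, $\Psi$ has a continuous argument $\vartheta$ with $|\vartheta|<\pi/2$ there. Then $\vartheta\circ T=\vartheta+k\pi$ for an odd integer $k$, so $\vartheta\circ T^2=\vartheta+2k\pi$. This is impossible, because $T^2$ preserves the diagonal.

A zero $(s,t)$ of $\Psi$ gives $h_1=h(s)$ and $h_2=h(t)$ satisfying all the conditions within $\eps$. Let $\eps\to0$ and use compactness.
\end{proof}

\subsection{Balancing a vector-valued density}

We use the following waist inequality \cite[Theorem~4.1]{AK}. Let $f:\R^m\to\R^{m-n}$ be odd and continuous, and fix a radially symmetric measure on $\R^m$. For every $t>0$, the $t$-neighborhood of $f^{-1}(0)$ has measure at least that of the $t$-neighborhood of an $n$-dimensional linear subspace.

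\begin{lemma}\label{lem:vector}
Let $\lambda_1,\dots,\lambda_k$ be absolutely continuous finite signed measures on $\R^d$, where $k\le d$, and put $n=d+1-k$. Let $g$ be a measurable map from $\R^d$ to a separable Hilbert space with $\int|g|\,dx\le1$. Then some $h\in\Sph$ bisects every $\lambda_i$ and satisfies $|\int\sigma_hg\,dx|\le\kappa_n$.
\end{lemma}
\begin{proof}
By approximation, assume that $g$ takes values in $\R^N$. Put $F(h)=\int\sigma_hg\,dx$ and $\ell(h)=(\int\sigma_h\,d\lambda_i)_{i\le k}$. Let $Z=\{h\in\Sph:\ell(h)=0\}$ and $\beta=\min_Z|F|$. We may assume $\beta>0$.

Extend $F$ and $\ell$ to $\R^{d+1}$ by homogeneity of degree one. The odd map $(h,y)\mapsto(\ell(h),F(h)-\eps y)$ goes from $\R^{d+1+N}$ to $\R^{k+N}$. Its zero set is the cone over the unit vectors $w_h$ in the directions $(\eps h,F(h))$, $h\in Z$.

Apply the waist inequality to the uniform measure on the unit sphere. For a random unit vector $\theta$, it shows that $\max_Z|\langle\theta,w_h\rangle|$ stochastically dominates the length of the projection of $\theta$ to $\R^n$. Let $G$ and $G_n$ be standard Gaussian vectors in $\R^{d+1+N}$ and $\R^n$, and let $G'$ be the $\R^N$-component of $G$. Then
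\[
\beta\,\E|G_n|\le\beta\,\E\max_{h\in Z}|\langle G,w_h\rangle|
\le\eps\,\E|G|+\E\int|\langle G',g\rangle|\,dx\le\eps\,\E|G|+\sqrt{2/\pi}.
\]
Let $\eps\to0$ and use $\kappa_n\E|G_n|=\sqrt{2/\pi}$.
\end{proof}

The weaker bound $n^{-1/2}$ needs only the Borsuk--Ulam theorem. One chooses $h_1,\dots,h_n\in Z$ successively, with sign functions orthogonal in $L_2(|g|\,dx)$, and applies Bessel's inequality.

\section{Lower Bounds}\label{sec:lower}

\subsection{The $d\ge3$ case}

For $y,y'\in\R^d$, the cost of clustering the red mass around these two centers is
\[
W(y,y')=\E\min\{\|X-y\|,\|X-y'\|\}.
\]

\begin{lemma}\label{lem:centers}
For all $y,y'$, we have $Q_*\le\frac12W(y,y')$ if $d\ge3$, and $Q_*\le\kappa_{d-1}W(y,y')$ if $d\ge2$.
\end{lemma}
\begin{proof}
Let $o(x)\in\{y,y'\}$ be the center nearer to $x$, with ties given to $y$. Put $w(x)=\|x-o(x)\|$, so that $W=\E w(X)$. Let $\mu_1,\mu_2$ be the restrictions of $\mu$ to the two clusters. The function
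\[
D(x,z)=\|x-z\|-\|o(x)-z\|
\]
satisfies $|D(x,z)|\le w(x)$. If $h$ bisects $\mu_1$ and $\mu_2$, then
\begin{equation}\label{eq:D}
Q(h)=\E[D(X,Y)\,\sigma_h(X)\sigma_h(Y)].
\end{equation}

Suppose $d\ge3$. Choose $h_1$ bisecting $\mu_1,\mu_2$, and then $h_2$ bisecting $\mu_1,\mu_2,\sigma_1\nu$. Write $\tau_i=\sigma_i(X)\sigma_i(Y)$. We have $|\tau_1+\tau_2|=1+\tau_1\tau_2$ and $\E[\tau_1\tau_2\mid X]=0$. Therefore
\[
2Q_*\le Q(h_1)+Q(h_2)\le\E[w(X)(1+\tau_1\tau_2)]=W.
\]

For the second bound, work in $L_2$ of the probability measure $w\mu/W$, and let $g(z)=\frac{d\nu}{dz}(z)\,D(\cdot,z)/w(\cdot)$. Then $\int|g|\,dz\le1$. By Cauchy--Schwarz, the right side of \eqref{eq:D} is at most $W|\int\sigma_hg\,dz|$. Apply Lemma~\ref{lem:vector} with $k=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d\ge3$]
Take $h_1,h_2,h_3$ from Lemma~\ref{lem:three}. Under $\nu$, all odd moments of the sign vector $(\sigma_1,\sigma_2,\sigma_3)$ vanish, so opposite cells have equal blue mass. We can therefore couple $Y,Y'\sim\nu$ so that their sign vectors are opposite. Take $X$ independent of $(Y,Y')$, and put
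\[
Z=\|X-Y\|-\|X-Y'\|,\qquad \Lambda=\tfrac12\E|Z|.
\]
Since $\min\{a,b\}=\frac12(a+b)-\frac12|a-b|$, we have $\E W(Y,Y')=L-\Lambda$. Lemma~\ref{lem:centers} gives
\begin{equation}\label{eq:two}
2Q_*\le L-\Lambda.
\end{equation}

Let $\tau_i=\sigma_i(X)\sigma_i(Y)$, and let $A$ be the event $\tau_1=\tau_2=\tau_3$. Then
\[
|\tau_1+\tau_2+\tau_3|=1+2\cdot\1_A,\qquad
\1_A=\tfrac14(1+\tau_1\tau_2+\tau_1\tau_3+\tau_2\tau_3).
\]
The conditions on $\mu$ give $\Pr[A\mid Y,Y']=1/4$. Replacing $Y$ by $Y'$ negates every $\tau_i$. Using $|Z|\le\|Y-Y'\|$ and $\E\|Y-Y'\|\le2L$, we obtain
\begin{equation}\label{eq:three}
3Q_*\le\sum_{i=1}^3Q(h_i)=\tfrac12\E[(\tau_1+\tau_2+\tau_3)Z]
\le\Lambda+\E\big[\1_A\|Y-Y'\|\big]\le\Lambda+\frac L2 .
\end{equation}
Adding \eqref{eq:two} and \eqref{eq:three} gives $Q_*\le\frac3{10}L$. By \eqref{eq:Q}, some hyperplane cuts at least $\frac7{20}L$.
\end{proof}

\subsection{The $d=2$ case}

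Since every planar norm is a Crofton norm, the next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
For every Crofton norm on $\R^d$ with $d\ge2$, we have $\alpha(\cP^d)\ge7/20$.
\end{proposition}
\begin{proof}
Scale so that $L=1$, and suppose that $C(H)\le7/20$ for every $H$. Let $H_0$ bisect both measures. Let $X^+,X^-,Y^+,Y^-$ be independent samples from $\mu$ and $\nu$, conditioned on the indicated sides of $H_0$. For a hyperplane $K$, put
\[
a_1=S_K(X^+,Y^+),\quad a_2=S_K(X^-,Y^-),\quad b_1=S_K(X^+,Y^-),\quad b_2=S_K(X^-,Y^+).
\]
The four pairs form a cycle, so $K$ cuts an even number of them. In particular,
\begin{equation}\label{eq:cycle}
|a_1-a_2|\le b_1+b_2.
\end{equation}
Define the following functions of $K$:
\[
u=\tfrac14\E(a_1+a_2),\quad \delta=\tfrac14\E(a_1-a_2),\quad
c=\tfrac14\E(b_1+b_2),\quad z=\tfrac14\E(b_1-b_2),\quad w=u-c.
\]
They satisfy $|\delta|,|z|\le c$. All integrals below are with respect to $\rho$. We have $\int c=C(H_0)$ and $\int u=1-C(H_0)$, so
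\begin{equation}\label{eq:totals}
\int c\le\frac7{20},\qquad\int u\ge\frac{13}{20},\qquad\int w\ge\frac3{10},\qquad
\int\delta=\frac7{20}\lambda\ \text{ for some }|\lambda|\le1.
\end{equation}
Also $a_1+a_2=|a_1-a_2|+2a_1a_2$, and $a_1,a_2$ are independent. Hence \eqref{eq:cycle} gives
\begin{equation}\label{eq:w}
w\le\tfrac12\,\E a_1\,\E a_2=2(u^2-\delta^2).
\end{equation}

\emph{A non-negative kernel.} Primes refer to a second hyperplane $K'$, evaluated on the same four samples. Define
\[
R(K,K')=\tfrac14\E\big[(b_1+b_2)(b_1'+b_2')+(a_1-a_2)(a_1'-a_2')\big]+2(cc'+zz').
\]
By \eqref{eq:cycle} and $|z|\le c$, we have $R\ge0$. Independence gives
\[
\E[a_1a_2'+a_2a_1']=8(uu'-\delta\delta'),\qquad \E[b_1b_2'+b_2b_1']=8(cc'-zz').
\]
Consequently,
\[
R(K,K')=\Pr[K\text{ and }K'\text{ both separate }X,Y]-2uu'+2\delta\delta'+4cc'.
\]
The first term integrates over $K'$ to $C(K)\le7/20$. By \eqref{eq:totals},
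\begin{equation}\label{eq:row}
0\le r(K):=\int R(K,K')\,d\rho(K')\le\frac7{20}-\frac{13}{10}u+\frac75c+\frac7{10}\lambda\delta.
\end{equation}

Put $s=\lambda\delta$ and $y=c+s/5$, so that $y\ge\frac45c$. For a bounded function $v$ supported on a set of finite measure,
\begin{equation}\label{eq:psd}
\int v^2r\ \ge\ \iint vv'R\ \ge\ 6\Big(\int vc\Big)^2+4\Big(\int v\delta\Big)^2\ \ge\ \frac{300}{53}\Big(\int vy\Big)^2.
\end{equation}
The first inequality holds because $R$ is symmetric and non-negative. The second is Jensen's inequality applied to the definition of $R$. The third is Cauchy--Schwarz, with $\frac16+\frac1{100}=\frac{53}{300}$.

\emph{A pointwise estimate.} Suppose $w\ge0$ and multiply \eqref{eq:row} by $w$. Bound the term $\frac7{20}w$ by \eqref{eq:w}, substitute $u=c+w$, and use $\delta^2\ge s^2$. Maximizing the resulting quadratic in $w$ gives
\begin{align}
wr&\le\tfrac7{10}(c^2-s^2)+w\big(\tfrac32c+\tfrac7{10}s\big)-\tfrac35w^2
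\le\tfrac{131}{80}c^2+\tfrac78cs-\tfrac{119}{240}s^2\notag\\
&=\tfrac{27}{16}y^2-\tfrac1{20}(c-2s)^2-\tfrac{109}{300}s^2\le\tfrac{27}{16}y^2.\label{eq:point}
\end{align}

Take $v=w/y$ on $\Omega_\eps=\{w>0,\ c>\eps\}$, and $v=0$ elsewhere. Then $\int vy=\int_{\Omega_\eps}w$, and \eqref{eq:point} gives $\int v^2r\le\frac{27}{16}\int_{\Omega_\eps}w$. By \eqref{eq:psd},
\[
\int_{\Omega_\eps}w\le\frac{53}{300}\cdot\frac{27}{16}=\frac{477}{1600}.
\]
No hyperplane has $w>0$ and $c=0$. Indeed, it would have $\delta=0$, and $u\ge1/2$ by \eqref{eq:w}, which contradicts \eqref{eq:row}. Letting $\eps\to0$ therefore gives $\int w\le\frac{477}{1600}<\frac3{10}$, contrary to \eqref{eq:totals}.
\end{proof}

\subsection{Large dimension}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:general}]
Let $H$ bisect $\nu$, and let $Y^+,Y^-$ be blue samples conditioned on its two sides, independent of $X$. Assigning each red point to the sample on the other side of $H$ shows that
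\[
\E W(Y^+,Y^-)\le2C(H)\le L-Q_*.
\]
Lemma~\ref{lem:centers} now gives $Q_*\le\kappa_{d-1}(L-Q_*)$, that is, $L-Q_*\ge L/(1+\kappa_{d-1})$. Apply \eqref{eq:Q}.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

We construct absolutely continuous pairs for which $Q(h)$ is positive for every $h$. Multiplying $\mu$ or $\nu$ by a constant does not change $Q/L$, so we do not normalize their masses. Let $\phi(t)=\E\sgn(t+G)$, where $G$ is a standard real Gaussian. The function $\phi$ is odd, increasing and $1$-Lipschitz.

\subsection{Layered configurations}

Fix a vector $e$ with $\|e\|=1$ and a decomposition into non-zero subspaces
\[
\R^d=E_0\oplus E_1\oplus\dots\oplus E_{J+1},\qquad E_0=\R e.
\]
For $0\le j\le J$, \emph{layer $j$} consists of a red measure $\mu_j$ and a blue measure $\nu_j$ on triples
\[
(z,x,m)\in E_0\times E_j\times E_{j+1},
\]
with $x=0$ when $j=0$. We call $z+x$ the \emph{position} and $m$ the \emph{label}. We require that $\|z\|,\|z+x\|\le1$, that labels have finite first moments, and that each color has total mass at most $1$ over all layers.

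A \emph{response of depth $l\in\{0,\dots,J\}$} is a family $\psi$ of Borel functions $\psi_j:E_j\times E_{j+1}\to[-1,1]$ with three properties.
\begin{enumerate}
\item[(R1)] $\psi_j(-x,-m)=-\psi_j(x,m)$ for every $j$.
\item[(R2)] For $j\le l$, the function $\psi_j$ depends only on $m$.
\item[(R3)] For some non-zero linear functional $v$ on $E_{l+1}$, we have $\psi_l=\sgn v(m)$ wherever $v(m)\ne0$.
\end{enumerate}
Let $\mu_j^\psi$ and $\nu_j^\psi$ be the images of $\psi_j\mu_j$ and $\psi_j\nu_j$ under the position map. Write $\mu^\psi,\nu^\psi$ for their sums over $j$, and put
\[
V(\psi)=\iint\|a-b\|\,d\mu^\psi(a)\,d\nu^\psi(b),\qquad
V_j(\psi)=\iint\|a-b\|\,d\mu_j^\psi(a)\,d\nu_j^\psi(b).
\]

\begin{lemma}\label{lem:layers}
Let $\gamma>0$. Suppose that every response $\psi$ satisfies
\begin{enumerate}
\item[\rm(i)] $\int\|w-a\|\,d\mu^\psi(a)=\int\|w-b\|\,d\nu^\psi(b)=0$ for all $w\in E_0$ with $\|w\|\ge1$, and
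\item[\rm(ii)] $V(\psi)\ge\gamma$.
\end{enumerate}
Then $\alpha(\cP^d)\le\frac12-\frac\gamma{1400}$.
\end{lemma}
\begin{proof}
Multiply all layers by $1/10$. For a large number $A$, add a \emph{core} of four atoms modeled on the line example of \cite{CGH}:
\[
\begin{array}{c|cccc}
\text{position}&-(A+1)e&-e&e&(A+1)e\\\hline
\text{color}&\text{blue}&\text{red}&\text{blue}&\text{red}\\
\text{mass}&2/A&1&1&2/A
\end{array}
\]
Each of the three consecutive pairs contributes $2$ to $L$. The outer pair contributes $\beta=8(A+1)/A^2$. Pairs with an endpoint in a layer contribute at most $\frac2{10}(4+4/A)+\frac2{100}\le0.9$ in total. Thus $L<7$ for large $A$.

\emph{The core.} Suppose the four atoms have mean signs $s_k=\phi(t+bx_k)$, where $x_1<\dots<x_4$ are their coordinates on $E_0$. We claim that
\begin{equation}\label{eq:core}
s_1s_2+s_2s_3+s_3s_4\ge\tfrac34\max\{s_2^2,s_3^2\}.
\end{equation}
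By symmetry, assume $t,b\ge0$. Then $s_4\ge s_3\ge|s_2|$ and $-s_4\le s_1\le s_2$. If $s_2\ge0$, the left side is at least $s_4(s_3-s_2)+s_2s_3\ge s_3^2$. If $s_2<0$, it is at least $s_2^2+s_2s_3+s_3^2\ge\frac34s_3^2$.

\emph{The perturbation.} Let $\eps$ be small, put $\theta_j=\eps^{3(J+1-j)}$, and let $G$ be a standard Gaussian vector in $\R^d$. Move each core atom by $\eps\theta_0G$. Place a triple of layer $j$ at
\[
z+x+\eps m+(\theta_j/\eps)\,G.
\]
After normalization, the resulting measures are absolutely continuous and belong to $\cP^d$. Using the unperturbed distances changes $L$ and every $Q(h)$ by $O(\eps)$. So we may compute $Q$ from the original positions and the signs averaged over $G$.

Take any sequence $\eps\to0$ and any non-constant affine functions $h=t+u$, depending on $\eps$, with linear parts $u$. Put $|h|_0=|t|+|u(e)|$, and for $j\ge1$ let $|h|_j$ be the Euclidean norm of $u|_{E_j}$. Normalize so that $\max_j|h|_j=1$; then $|u|=O(1)$. Let $i$ be the least index with $|h|_i\ge\theta_i$. After passing to a subsequence, $i$ is constant.

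Suppose $i=0$. Then $\max\{|s_2|,|s_3|\}=\phi(|h|_0/(\eps\theta_0|u|))\to1$. By \eqref{eq:core},
\[
Q(h)\ge\tfrac32-\beta-0.9-o(1).
\]

Suppose $i\ge1$, and put $l=i-1$. Now $|u|$ is also bounded away from zero. The mean sign in layer $j$ is
\[
\phi\left(\frac{h(z)+u(x)+\eps u(m)}{|u|\,\theta_j/\eps}\right).
\]
Since $h(z)=O(\theta_0)$, deleting this term changes the mean sign by $O(\eps)$, and what remains satisfies (R1). For $j\le l$ we have $u(x)=O(\theta_j)$, so this term can also be deleted, which gives (R2).

In layer $l$ we are left with $\phi(\xi_\eps v_\eps(m))$, where $v_\eps$ is a unit functional on $E_{l+1}$ and
\[
\xi_\eps\ge\frac{\eps^2\theta_{l+1}}{|u|\,\theta_l}=\frac1{\eps|u|}\longrightarrow\infty.
\]
Pass to a subsequence with $v_\eps\to v$, and replace this function by $\sgn v(m)$ wherever $v(m)\ne0$. By bounded convergence, this changes $Q$ by $o(1)$, and (R3) now holds.

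Thus, up to $o(1)$, the layers carry a response of depth $l$. Pairs joining the core to a layer contribute zero by (i). Pairs within the core contribute at least $-\beta$ by \eqref{eq:core}. By (ii),
\[
Q(h)\ge\gamma/100-\beta-o(1).
\]

Since $\gamma\le2$, this last bound holds in both cases. As the sequence was arbitrary, $\liminf_{\eps\to0}Q_*\ge\gamma/100-\beta$. Use $L<7$ and \eqref{eq:Q}, and let $A\to\infty$.
\end{proof}

Call a layer $j\ge1$ \emph{symmetric} if both of its measures are invariant under $(z,x,m)\mapsto(z,-x,-m)$, and $\|w+x\|=\|w-x\|$ for all $w\in E_0$ and all $x$ that occur in it. By (R1), the signed measures of such a layer integrate $\|w-\cdot\|$ to zero for every $w\in E_0$. A symmetric layer therefore contributes nothing to (i) and has no cross terms with layer $0$ in $V$.

\subsection{Every norm}

All our constructions use the same layer $0$. We say that vectors in a $k$-dimensional space are \emph{generic} if any $k$ of them are linearly independent. A non-zero functional vanishes on fewer than $k$ generic vectors.

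\begin{lemma}\label{lem:line}
Let $k=\dim E_1$ and $0<\omega\le1$. There is a layer $0$ with mass $\omega$ in each color that contributes nothing to {\rm(i)}, satisfies $V_0(\psi)\ge0$ for every response, and satisfies $V_0(\psi)\ge\omega^2/(32k^2)$ for responses of depth $0$.
\end{lemma}
\begin{proof}
Put $n=2k$ and choose generic $m_1,\dots,m_n\in E_1$. Divide the segment $[-e,e]$ into $n$ equal intervals. At the left end, midpoint and right end of the $i$th interval, put red masses $\frac\omega{4n},\frac\omega{2n},\frac\omega{4n}$ with labels $m_i,-m_i,m_i$. Put the same blue masses there with the opposite labels. Then
\[
\mu_0^\psi=-\nu_0^\psi=\frac\omega{4n}\sum_{i=1}^n\psi_0(m_i)\,\zeta_i,
\]
where $\zeta_i$ has weights $1,-2,1$ at the three points.

The measure $\zeta_i$ annihilates $\|w-\cdot\|$ whenever $w\in E_0$ is outside the interior of the $i$th interval. This proves the claim about (i) and shows that distinct intervals have no cross terms. Also $\iint\|a-b\|\,d\zeta_i\,d\zeta_i=-4/n$. Hence
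\[
V_0(\psi)=\frac{\omega^2}{4n^3}\sum_{i=1}^n\psi_0(m_i)^2\ge0.
\]
At depth $0$, at least $n/2$ of the summands equal $1$.
\end{proof}

Take $J=0$ and $\omega=1$. Lemmas~\ref{lem:layers} and~\ref{lem:line} give, for every norm and every $d\ge2$,
\begin{equation}\label{eq:all}
\alpha(\cP^d)\le\frac12-\frac1{44800\,(d-1)^2}.
\end{equation}
This is the first upper bound in Theorem~\ref{thm:general}. It also allows us to assume that $d$ is large in the remaining constructions.

\subsection{The maximum norm}

We add one layer, which spans few dimensions but whose distance matrix contains a large matrix of parity functions.

\begin{proof}[Proof of the bound for the maximum norm in Theorem~\ref{thm:general}]
Let $B$ be a large absolute constant, fixed below. Choose the least $k$ such that $n=\binom k5$ and $N=n^3$ satisfy $N\ge Bd$. Then $N=\Theta(d)$ and $k=\Theta(d^{1/15})$.

\emph{Positions.} Consider $16n$ coordinates indexed by pairs $(S,\eta)$, where $S$ is a five-element subset of $\{1,\dots,k\}$ and $\eta\in\{\pm1\}^S$ has product $1$. For a five-element set $T$ and $y\in\{\pm1\}^k$, define
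\[
a_T(S,\eta)=10\,|S\cap T|,\qquad b_y(S,\eta)=\sum_{i\in S}\eta_iy_i,\qquad\chi_T(y)=\prod_{i\in T}y_i.
\]
These vectors span at most $2k$ dimensions. The coordinates of $a_T+b_y$ with $S\ne T$ have absolute value at most $45$. Among those with $S=T$, the largest is $55$ if $\chi_T(y)=1$ and $53$ otherwise. Since $b_y$ and $\chi_T(y)$ are odd in $y$,
\[
\|sa_T+b_y\|_\infty=54+s\chi_T(y)\qquad(s=\pm1).
\]

Use three disjoint blocks of such coordinates, and let $e$ be one further coordinate vector. This is possible because $48n+1=O(d^{1/3})$. Layer $1$ has $z=0$ and mass $1/2$ in each color. Its red and blue positions are, respectively,
\[
\tfrac1{55}(s_1a_{T_1},s_2a_{T_2},s_3a_{T_3})\qquad\text{and}\qquad-\tfrac1{55}(b_{y_1},b_{y_2},b_{y_3}),
\]
with all indices independent and uniform. Let $E_1$ be their span, so $\dim E_1\le6k$, and let $E_2$ be a complement of $E_0\oplus E_1$. Take $J=1$, with layer $0$ from Lemma~\ref{lem:line} and $\omega=1/2$.

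\emph{Labels.} Write $\mathbf T=(T_1,T_2,T_3)$, $\mathbf y=(y_1,y_2,y_3)$ and $\chi_{\mathbf T}(\mathbf y)=\prod_i\chi_{T_i}(y_i)$. These $N$ functions of $\mathbf y$ are orthonormal. Given vectors $m_{\mathbf T}\in E_2$, chosen below, assign the red and blue labels
\[
s_1s_2s_3\,m_{\mathbf T}+\Gamma\qquad\text{and}\qquad N^{-1/2}\sum_{\mathbf T}\chi_{\mathbf T}(\mathbf y)\,m_{\mathbf T}+\Gamma,
\]
where $\Gamma$ is an independent standard Gaussian vector in $E_2$. The layer is symmetric, so (i) holds and $V=V_0+V_1$.

Put $\xi_i=s_i\chi_{T_i}(y_i)$. The red--blue distance is $(54+\max_i\xi_i)/55$, and the odd part of $\max_i\xi_i$ is $\frac14(\xi_1+\xi_2+\xi_3+\xi_1\xi_2\xi_3)$. Let $r$ and $b$ be the red and blue values of $\psi_1$, averaged over $\Gamma$. Since $r$ is odd in $(s_1,s_2,s_3)$,
\begin{equation}\label{eq:V1}
V_1=\frac1{880}\,\E\big[(\xi_1+\xi_2+\xi_3+\xi_1\xi_2\xi_3)\,r\,b\big].
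\end{equation}

\emph{Depth $0$.} By Bessel's inequality, each of the four expectations in \eqref{eq:V1} is at most $n^{-1/2}$ in absolute value. Hence, for large $d$,
\[
V\ge\frac1{128(6k)^2}-n^{-1/2}=\Omega(k^{-2})=\Omega(d^{-1/2}).
\]

\emph{Depth $1$.} Normalize the functional in (R3) to $|v|=1$, and put $f_{\mathbf T}=v(m_{\mathbf T})$. The map $Uf=N^{-1/2}\sum_{\mathbf T}f_{\mathbf T}\chi_{\mathbf T}$ is an isometry between the $L_2$ spaces of the uniform probability measures on the $\mathbf T$'s and on the $\mathbf y$'s. We have $r=s_1s_2s_3\phi(f_{\mathbf T})$ and $b=\phi(Uf)$. Only the last term of \eqref{eq:V1} survives, so
\[
V_1=\frac{\Psi(f)}{880\sqrt N},\qquad\text{where}\quad\Psi(f)=\langle U\phi(f),\phi(Uf)\rangle.
\]

Choose the $m_{\mathbf T}$ as independent standard Gaussian vectors. For fixed $v,\mathbf T,\mathbf y$, the variables $f_{\mathbf T}$ and $\chi_{\mathbf T}(\mathbf y)Uf(\mathbf y)$ are standard Gaussians with correlation $N^{-1/2}$. Standard Gaussians $g,g'$ with correlation $t\ge0$ satisfy $\E[\phi(g)\phi(g')]=\frac2\pi\arcsin\frac t2\ge\frac t\pi$. It follows that $\E\Psi(f)\ge1/\pi$.

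The function $\Psi$ is $2N^{-1/2}$-Lipschitz on Euclidean $\R^N$. Gaussian concentration~\cite{Ver} therefore gives $\Pr[\Psi(f)<1/4]\le e^{-c_0N}$ for an absolute constant $c_0>0$. Moreover, the matrix with rows $m_{\mathbf T}$ has operator norm at most $3\sqrt N$ with probability at least $1-e^{-N/2}$. In that event $\Psi$ is $6$-Lipschitz as a function of $v$.

Take a $\frac1{48}$-net of at most $97^d$ unit functionals. If $B$ is large enough, a union bound yields vectors $m_{\mathbf T}$ for which $\Psi\ge1/8$ for all unit $v$. Fix them. Every response of depth $1$ then has $V\ge V_1=\Omega(d^{-1/2})$, and Lemma~\ref{lem:layers} completes the proof.
\end{proof}

\section{Sharp Rates for the Euclidean Distance}\label{sec:euclid}

\subsection{Lower bound}

The lower bound in Theorem~\ref{thm:euclid} holds for every Crofton norm. We first reweight the measures so that the distance becomes one minus an inner product of unit vectors.

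\begin{proposition}
For every Crofton norm on $\R^d$, we have $\alpha(\cP^d)\ge(1-\kappa_d^2)/2$.
\end{proposition}
\begin{proof}
The map $\Phi(x)=(K\mapsto S_K(0,x))$ takes values in $L_2(\rho)$ and satisfies $|\Phi(x)-\Phi(y)|^2=\|x-y\|$. Translate it so that $\E\Phi(X)=0$, and put $a=\E|\Phi(X)|^2>0$. Stereographic projection gives weights and unit vectors
\[
w(x)=|\Phi(x)|^2+a,\qquad n(x)=\frac{\big(2\sqrt a\,\Phi(x),\ |\Phi(x)|^2-a\big)}{w(x)}.
\]
Direct expansion shows that
\[
\|x-y\|=\frac{w(x)w(y)}{2a}\big(1-\langle n(x),n(y)\rangle\big),\qquad\E[w(X)n(X)]=0.
\]
In particular, $L=\E w(X)\,\E w(Y)/(2a)$.

Let $\tilde\mu,\tilde\nu$ be the probability measures proportional to $w\mu,w\nu$. Put $P=\int\sigma_hn\,d\tilde\mu$ and $P'=\int\sigma_hn\,d\tilde\nu$. Then
\[
\frac{Q(h)}L=\int\sigma_h\,d\tilde\mu\int\sigma_h\,d\tilde\nu-\langle P,P'\rangle.
\]
If $h$ bisects $\tilde\mu+\tilde\nu$, the first term is at most zero. Also $-\langle P,P'\rangle\le|\frac12(P-P')|^2$. Apply Lemma~\ref{lem:vector} with $k=1$, taking for $g$ the density of $\frac12n\,(\tilde\mu-\tilde\nu)$. It gives such an $h$ with $|\frac12(P-P')|\le\kappa_d$. Hence $Q_*\le\kappa_d^2L$.
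\end{proof}

\subsection{Upper bound}

We use about $\log d$ layers, each a row of small cross-polytopes along $E_0$. Their dimensions grow much faster than their masses. As a result, the gain from one layer exceeds the possible losses from all later ones.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:euclid}]
By \eqref{eq:all}, assume $d\ge4$. Choose $s$ with $d/2<2^s\le d$, and identify the span of $2^s$ coordinates isometrically with $L_p$ of the uniform probability measure on $\{\pm1\}^s$. Let $e$ be the constant function $1$.

Put $k_j=64^{j-1}$, and let $J\ge1$ be maximal with $k_1+\dots+k_J\le d/4$. Then $k_J\le d<264k_J$. For $1\le j\le J$, let $E_j$ be spanned by $k_j$ non-constant Walsh functions (products of coordinates of the cube), using disjoint sets for different $j$. Let $E_{J+1}$ be a complement of $E_0\oplus\dots\oplus E_J$ in $\R^d$. Set
\[
N=528,\qquad\tau=\frac1{4N^2},\qquad\omega_j=2^{j-J-1}\quad(0\le j\le J).
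\]
Note that $Nk_j\ge2\dim E_{j+1}$ for $1\le j\le J$.

Layer $0$ is given by Lemma~\ref{lem:line} with mass $\omega_0$. For $j\ge1$, choose generic labels $m_{a,\chi}\in E_{j+1}$, indexed by $a\in\{1,\dots,N\}$ and by the Walsh functions $\chi$ spanning $E_j$. With $z_a=\frac a{2N}e$, give mass $\omega_j/(2Nk_j)$ to each of the triples
\[
\text{red: }(z_a,\pm\tau\chi,\pm m_{a,\chi}),\qquad\text{blue: }(z_a,\pm\tau\chi,\mp m_{a,\chi}).
\]

Each of these layers is symmetric, so (i) holds. Distinct non-constant Walsh functions $\chi,\chi'$ are independent uniform signs. Thus $\|te\pm\tau\chi\pm\tau\chi'\|$ does not depend on the two signs, and pairs that use different Walsh functions cancel by (R1). Hence $V=\sum_jV_j$.

For $j\ge1$, let $r_\chi,b_\chi\in[-1,1]^N$ list the values of $\psi_j$ at the red and blue triples with $x=\tau\chi$. Summing over the four choices of signs gives
\[
V_j=-\frac{\tau\omega_j^2}{N^2k_j^2}\sum_\chi r_\chi^{\mathsf T}Mb_\chi,\qquad
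M_{aa'}=\frac{\|z_a-z_{a'}+2\tau\chi\|-\|z_a-z_{a'}\|}{2\tau}.
\]
The matrix $M$ is symmetric, does not depend on $\chi$, and has unit diagonal. For $t\ne0$, comparison with the $L_1$ and $L_2$ norms gives
\[
|t|\le\|te+2\tau\chi\|\le\sqrt{t^2+4\tau^2}\le|t|+2\tau^2/|t|.
\]
So $0\le M_{aa'}\le2N\tau$ for $a\ne a'$. The off-diagonal row sums are at most $1/2$, and all eigenvalues of $M$ lie in $[1/2,3/2]$.

Put $g_j=\tau\omega_j^2/(Nk_j)$, so that $g_{j+1}=g_j/16$. Consider a response of depth $l$.
\begin{itemize}
\item For $1\le j\le l$, properties (R1) and (R2) give $b_\chi=-r_\chi$. Hence $V_j\ge0$.
\item For $j=l\ge1$, at least half of the $Nk_l$ entries of the vectors $r_\chi$ are $\pm1$, by (R3). Hence $V_l\ge g_l/4$.
\item For $j>l$, the bound on the eigenvalues gives $V_j\ge-\frac32g_j$.
\end{itemize}
If $l\ge1$, we obtain
\[
V\ge\frac{g_l}4-\frac32\sum_{j>l}g_j\ge\frac{g_l}4-\frac{g_l}{10}\ge\frac{g_J}8.
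\]
If $l=0$, then Lemma~\ref{lem:line} with $k_1=1$ gives $V_0\ge\omega_0^2/32=\frac N{128\tau}g_1\ge2g_1$. Thus $V\ge2g_1-\frac85g_1\ge g_J/8$ in this case too. Lemma~\ref{lem:layers} therefore applies with
\[
\gamma=\frac{g_J}8=\frac\tau{32Nk_J}\ge\frac\tau{32Nd},
\]
which proves $\alpha(\cP^d)\le\frac12-\frac cd$.
\end{proof}

\end{document}
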